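\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\lo}{\mathtt{low}}
\newcommand{\mi}{\mathtt{mid}}
\newcommand{\hi}{\mathtt{high}}
\newcommand{\core}{\mathtt{core}}

\title{A short proof of the Merino--Soto theorem\\ on minimum cost queries in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the weight of each element of a matroid is only known to lie in a given set of reals. We may buy some of the exact weights, in a single round, and must then name a minimum weight basis. Merino and Soto proved that the purchases that always suffice are those that contain a fixed core and omit at most one element from each class of a partition of the other elements. They also showed how to find the cheapest one in cubic time.

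We give a short proof of this theorem for arbitrary matroids, uncertainty areas and costs. It consists of two lemmas and uses only textbook facts about matroids.
\end{abstract}

\section{Introduction}

We consider the task of finding a minimum weight basis of a matroid whose weights are hidden. Each element $e$ comes with an \emph{uncertainty area} $\A(e)\subseteq\mathbb R$ containing its weight, and with a price $c_e$ for learning that weight. The set $Q$ of elements to be queried is fixed before any answer is seen. It is \emph{feasible} if, whatever the answers, some basis is then guaranteed to be optimal. The \emph{minimum cost query problem} asks for the cheapest feasible set.

Two parallel edges $e$ and $f$ already show several behaviors. With areas $[0,1]$ and $[1,2]$, we can choose $e$ without asking anything. If both areas are $[0,1]$, both edges must be queried, since a single answer might be $1/2$. If both are $\{0,1\}$, either query is enough. Finally, if $\A(e)=[1,2]$ and $\A(f)=\{0,3\}$, we must query $f$ but need not query $e$. In general, we will see that an element can be skipped when all its competitors are queried and none of them can land strictly inside its range.

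\paragraph*{Paper outline and results}
We reprove the main theorem of Merino and Soto \cite{MS19}. Section~\ref{sec:prelim} fixes the model and lists the matroid facts we need. Section~\ref{sec:feasible} describes all feasible queries (Theorem~\ref{thm:main}), and Section~\ref{sec:alg} deduces the $O(|E|^3)$ algorithm (Corollary~\ref{cor:alg}).

The original proof passes through more than a dozen intermediate statements. It develops a theory of blue and red elements, follows their colors through revelations, contractions and deletions, and obtains by induction a criterion for the existence of a uniformly optimal basis. It then analyzes witness sets and returns to feasible queries by blocker duality. We replace this machinery by two observations.
\begin{itemize}
\item If each unqueried weight is kept strictly between the ends of its area, then the answers alone decide which of those elements an optimal basis uses. One basis is therefore optimal on an open box, and hence on its closure (Lemma~\ref{lem:criterion}).
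\item An element with a wider range has a larger associated minor. This forces competition to be an equivalence relation outside the core (Lemma~\ref{lem:partition}).
\end{itemize}
Several ingredients are kept from \cite{MS19}: the sets $\lo,\mi,\hi$, the minor attached to each element, and the algorithm. The statement of Lemma~\ref{lem:criterion} is their characterization of witness sets in complementary form, and the necessity half of its proof streamlines their construction of two realizations. No result of \cite{MS19} is assumed.

\paragraph*{Related Work}
Query problems of this kind have been studied in three models.

\subparagraph*{Adaptive online}
Here each query may depend on earlier answers. The model goes back to Kahan \cite{Kahan}. For open intervals and singletons, there are $2$-competitive algorithms for spanning trees \cite{EHKMR} and matroids \cite{EHK}, and randomization improves this ratio \cite{MMS}.

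\subparagraph*{Verification}
Here the weights are known, and one looks for the cheapest queries that certify an optimal basis. Erlebach and Hoffmann \cite{EH} solved this problem for spanning trees with open intervals. Diwan, Hellerstein, Megow and Schl\"oter \cite{DHMS} solved it for matroids whose areas are finite unions of bounded intervals.

\subparagraph*{Non-adaptive online}
This is the model of \cite{MS19}, of Merino's thesis \cite{Merino}, and of this paper. The closest later work is by D\"urr, Merino, Soto and Verschae \cite{DMSV}, who use thresholds to treat general set systems with interval areas. For intervals the minimal feasible query is unique, so the partition into classes does not arise in their setting.

\subparagraph*{Further related work}
The use of interior weights has precedents. Kasperski and Zieli\'nski \cite{KZ} optimize at the midpoints of intervals to approximate minmax regret. D\"urr et al.\ \cite{DMSV} perturb weights away from thresholds to find one optimal solution containing all blue and no red elements. For $\{0,1\}$ weights, Diwan, Hellerstein, Khanna and Song \cite{DHKS} obtain a certified spanning tree by giving the unqueried edges weight $1/2$. Our sufficiency proof applies this idea to arbitrary areas.

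\section{Preliminaries. Uniformly Optimal Bases.}\label{sec:prelim}

Throughout, $\M$ is a matroid on a finite set $E$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ by $S+e$ and $S-e$. For $w\in\mathbb R^E$, a \emph{$w$-basis} is a basis $T$ minimizing $w(T)=\sum_{e\in T}w_e$.

\begin{definition}[Uncertainty areas]
Every $e\in E$ has a nonempty area $\A(e)\subseteq\mathbb R$, with infimum $L_e$ and supremum $U_e$, possibly infinite. The element is \emph{uncertain} if $L_e<U_e$, and \emph{certain} otherwise.
\end{definition}

\begin{definition}[Realizations and feasible queries]
A \emph{revelation} of $Q\subseteq E$ is a vector $b\in\prod_{e\in Q}\A(e)$, and a revelation of $E$ is called a \emph{realization}. A basis is \emph{uniformly optimal given $b$} if it is a $w$-basis for every realization $w$ extending $b$. The set $Q$ is \emph{feasible} if such a basis exists for every revelation $b$ of $Q$.
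\end{definition}

We use three standard facts; see \cite[Chapters 1, 3 and 4]{Oxley}.
\begin{itemize}
\item[(M1)] Let $T$ be a $w$-basis. If $\{f: w_f<w_e\}$ spans $e$, then $e\notin T$. If $\{f\ne e: w_f\le w_e\}$ does not span $e$, then $e\in T$. (In either case, one exchange would otherwise improve $T$.)
\item[(M2)] Let $\N=\M/Y\setminus Z$ be a minor, let $e\in E(\N)$ and let $S\subseteq E(\N)-e$. Then $Y\cup S$ spans $e$ in $\M$ if and only if $\N$ has a circuit $C$ with $e\in C\subseteq S+e$. Moreover, every circuit of $\N$ is contained in a circuit of $\M$.
\item[(M3)] Being equal or lying on a common circuit is an equivalence relation on the elements of a matroid. Its equivalence classes are the \emph{components} of the matroid.
\end{itemize}

\section{Feasible Queries}\label{sec:feasible}

To isolate the competitors of an element $e$, we contract what can never be heavier than $e$, delete what can never be lighter, and take the component of $e$.

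\begin{definition}
For $e\in E$, let $\mi(e)=\{f\in E-e:\A(f)\cap(L_e,U_e)\neq\emptyset\}$. If $e$ is uncertain, the sets
\[
\lo(e)=\{f\in E: U_f\le L_e\}\qquad\text{and}\qquad \hi(e)=\{f\in E: L_f\ge U_e\}
\]
are disjoint and avoid $e$. We put $\M_e=\M/\lo(e)\setminus\hi(e)$ and let $K_e$ be the component of $\M_e$ containing $e$. If $e$ is certain, we put $K_e=\{e\}$.
\end{definition}

By the definition of infimum and supremum, for uncertain $e$ we have
\begin{equation}\label{eq:values}
\begin{aligned}
f\notin\hi(e)&\iff \A(f)\text{ contains a value smaller than }U_e,\\
f\notin\lo(e)&\iff \A(f)\text{ contains a value larger than }L_e.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:criterion}
A set $Q\subseteq E$ is feasible if and only if
\begin{equation}\label{eq:star}
K_e-e\subseteq Q\setminus\mi(e)\qquad\text{for every }e\in E\setminus Q.\tag{$*$}
\end{equation}
\end{lemma}

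\begin{proof}
\emph{Sufficiency.} Assume \eqref{eq:star} and fix a revelation $b$ of $Q$. Let $X$ be the set of uncertain elements outside $Q$. Let $W$ be the set of all $w\in\mathbb R^E$ that extend $b$, give each certain element its only value, and satisfy $L_e<w_e<U_e$ for all $e\in X$. The vectors in $W$ need not be realizations, but the closure of $W$ contains every realization extending $b$.

Let $w\in W$, let $T$ be a $w$-basis and let $e\in X$. By \eqref{eq:star}, every $f\in K_e-e$ has $w_f=b_f\notin(L_e,U_e)$. Hence both sets in (M1) contain $\lo(e)$, avoid $\hi(e)$, and meet $K_e$ exactly in
\[
S_e=\{f\in K_e-e: b_f\le L_e\}.
\]
All circuits of $\M_e$ through $e$ lie in $K_e$. So (M1) and (M2) show that $e\notin T$ if and only if $\M_e$ has a circuit $C$ with $e\in C\subseteq S_e+e$. This condition depends only on $b$. Thus $T\cap X$ is the same for all choices of $w$ and $T$.

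Keep $w$ and $T$ fixed, and take any $w'\in W$ and any $w'$-basis $T'$. The two bases agree on $X$ and the two weight vectors agree outside $X$, so
\[
w'(T)-w'(T')=w(T)-w(T')\le 0 .
\]
Therefore $T$ is optimal at every point of $W$ and, by continuity, at every point of its closure. In particular, $T$ is uniformly optimal given $b$.

\medskip
\emph{Necessity.} Suppose \eqref{eq:star} fails. Then there are $e\notin Q$ and $f\in K_e-e$ such that $f\notin Q$ or $f\in\mi(e)$. The element $e$ is uncertain, and some circuit $C$ of $\M_e$ contains $e$ and $f$. Put
\[
P=\lo(e)\cup(C-e-f),\qquad R=E\setminus(P+e+f).
\]
By (M2), $P+f$ spans $e$. The set $P$ does not, because $C-f$ contains no circuit of $\M_e$.

Since $P+f$ avoids $\hi(e)$ and $R+f$ avoids $\lo(e)$, by \eqref{eq:values} we can choose two revelations $w,w'$ of $E-e$ with
\[
w_g=w'_g<U_e\quad(g\in P),\qquad w_g=w'_g>L_e\quad(g\in R),\qquad w_f<U_e,\qquad w'_f>L_e,
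\]
and with $w_f=w'_f$ if $f\in\mi(e)$. As $E$ is finite, we can complete them by a value $w_e\in\A(e)$ larger than $w_g$ for all $g\in P+f$, and a value $w'_e\in\A(e)$ smaller than $w'_g$ for all $g\in R+f$. By (M1), $e$ lies in no $w$-basis and in every $w'$-basis. But $w$ and $w'$ agree on $Q$, so $Q$ is not feasible.
\end{proof}

It remains to see how the constraints in \eqref{eq:star} fit together.

\begin{definition}
Let $\core=\{e\in E: K_e\cap\mi(e)\neq\emptyset\}$. The \emph{classes} are the sets $K_e\setminus\core$ with $e\in E\setminus\core$.
\end{definition}

\begin{lemma}\label{lem:partition}
If $e,f\notin\core$ and $f\in K_e-e$, then $K_e=K_f$ and $\A(e)=\A(f)=\{L_e,U_e\}$ with $L_e<U_e$. In particular, the classes partition $E\setminus\core$.
\end{lemma}

\begin{proof}
The element $e$ is uncertain, and $f$ lies in none of $\lo(e)$, $\hi(e)$ and $\mi(e)$. By \eqref{eq:values}, $\A(f)$ therefore has a value at most $L_e$, a value at least $U_e$, and no value in $(L_e,U_e)$. Thus
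\[
L_f\le L_e<U_e\le U_f .
\]
So $f$ is uncertain, $\lo(f)\subseteq\lo(e)$ and $\hi(f)\subseteq\hi(e)$, which makes $\M_e$ a minor of $\M_f$. Now $K_e$ is also the component of $f$ in $\M_e$, and by (M2) every circuit of $\M_e$ lies in a circuit of $\M_f$. Hence $K_e\subseteq K_f$.

In particular $e\in K_f-e$, so all of the above also holds with $e$ and $f$ exchanged. This gives $K_e=K_f$, $L_e=L_f$ and $U_e=U_f$, and both areas consist of these two endpoints.
\end{proof}

The main result now follows.

\begin{theorem}[Merino and Soto \cite{MS19}]\label{thm:main}
A set $Q\subseteq E$ is feasible if and only if it contains $\core$ and omits at most one element of each class. Consequently, the minimal feasible queries are the sets that contain $\core$ and omit exactly one element of each class.

Two distinct elements $e,f\notin\core$ are in the same class if and only if they have the same two-point area and lie on a common circuit of $\M_e$.
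\end{theorem}

\begin{proof}
Condition \eqref{eq:star} says that every $e\notin Q$ is outside $\core$ and is the only element of $K_e$ outside $Q$. Equivalently, $\core\subseteq Q$, and every $e\notin Q$ is the only element of its class $K_e\setminus\core$ outside $Q$. All the assertions now follow from Lemmas~\ref{lem:criterion} and~\ref{lem:partition}.
\end{proof}

\begin{remark}[Witness sets]
In \cite{MS19} the theorem is phrased with \emph{witness sets}, the sets that meet all feasible queries. By Theorem~\ref{thm:main}, $\{e\}$ is a witness set exactly when $e\in\core$, and two distinct elements outside $\core$ form one exactly when they share a class. So our core is the core of \cite{MS19}, and the graph $G^{\mathrm{wit}}$ of witness pairs defined there is the disjoint union of the cliques on our classes.
\end{remark}

\begin{remark}[Colors]
The coloring theorem, on which the original proof rests, is now a by-product. An element is \emph{blue} (resp.\ \emph{red}) if, under each realization, some optimal basis contains (resp.\ avoids) it. The theorem says that a uniformly optimal basis exists without queries if and only if every uncertain element has a color. Such a basis clearly gives every element a color. If there is none, then \eqref{eq:star} fails for $Q=\emptyset$, and the necessity proof exhibits an uncertain element that is neither blue nor red.
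\end{remark}

The two special cases treated in \cite{MS19} can also be read off directly.

\paragraph*{Interval Uncertainty Areas}
Suppose all areas are intervals. For uncertain $e$, \eqref{eq:values} puts every other element of $\M_e$ in $\mi(e)$. So all classes are singletons, and $\core=\{e:K_e\neq\{e\}\}$ is the only minimal feasible query.

\paragraph*{MST with 0-1 Uncertainty Areas}
If all areas equal $\{0,1\}$, then $\mi(e)=\emptyset$ and $\M_e=\M$ for every $e$. The core is empty and the classes are the components of $\M$. For spanning trees, a minimal feasible query thus skips exactly one edge in each block of the graph.

\section{Algorithmic Implementation}\label{sec:alg}

We use the computational model of \cite{MS19}. The numbers $L_e$ and $U_e$ are given. A call to the independence oracle of $\M$ counts as one step, and so does a test of whether $\A(f)$ meets $(L_e,U_e)$.

Components are computed with a theorem of Krogdahl \cite{Krogdahl}. For any basis $B$ of a matroid $\N$, the components of $\N$ are those of the bipartite graph on $E(\N)$ that joins $g\in B$ to $h\notin B$ whenever $B-g+h$ is independent.

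\begin{corollary}[Merino and Soto \cite{MS19}]\label{cor:alg}
For any costs $c\in\mathbb R^E$, the core, the classes and a feasible query of minimum cost can be found in $O(|E|^3)$ steps.
\end{corollary}

\begin{proof}
For each uncertain $e$, compute $\lo(e)$, $\hi(e)$, $\mi(e)$ and a maximal independent subset $I$ of $\lo(e)$, in $O(|E|)$ steps. A set $S\subseteq E(\M_e)$ is independent in $\M_e$ exactly when $S\cup I$ is independent in $\M$. We can therefore find a basis of $\M_e$, build Krogdahl's graph and extract $K_e$ in $O(|E|^2)$ steps. The sets $K_e$ and $\mi(e)$ give the core and the classes.

By Theorem~\ref{thm:main}, each class can be optimized separately. Start from $Q=E$, and remove one most expensive element from each class that has an element of positive cost.
\end{proof}

Once the answers are known, the sufficiency proof also supplies the basis: it is enough to run the greedy algorithm once, on any vector of $W$.

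\end{document}
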